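\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ex}[Thm]{Example}

\title{\bf Self-covers of closed manifolds with polycyclic fundamental group}
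\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infra-nilmanifolds that cover themselves are characterized by a grading on their Lie algebra. We use this grading to describe the self-covers of arbitrary closed manifolds with virtually polycyclic fundamental group. We prove that the covering space at the end of the tower of iterates is finitely dominated, which was known for abelian fundamental groups. If this covering space has finite fundamental group and the dimension is at least five, then a finite cover of the manifold is homeomorphic to the product of a simply connected manifold and a nilmanifold with an expanding map, and the self-cover becomes homotopic to a product map. We also show that a self-covering manifold of dimension at least six with torsion-free nilpotent fundamental group fibers over the circle.
\end{abstract}

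A self-cover of a closed manifold $M$ is a covering map $f\colon M\to M$, and it is non-trivial if it has more than one sheet. The basic examples are the endomorphisms of tori and nilmanifolds, among them the expanding maps classified by Gromov \cite{gromov}. For infra-nilmanifolds the existence question is settled. Dekimpe and Der\'e \cite{dd} showed that a non-trivial self-cover exists exactly when the rational Lie algebra has a non-trivial non-negative grading preserved by the holonomy; see also \cite{bele,cornulier}. They obtain the grading by replacing every eigenvalue of the self-cover by its norm. Products and suitable bundles give many examples which are not aspherical, and it is an open problem to what extent all self-covers come from nilmanifolds in this way.

The problem can be made precise as follows. The iterates of $f$ determine a subgroup $K=\bigcap_k f_*^k(\pi_1M)$ and a covering space $M_\infty$ with fundamental group $K$. If $f$ is the product of a homeomorphism of a closed manifold $F$ and an expanding map, then $M_\infty=F\times\R^d$. In general there is no evident reason for the homology of $M_\infty$ to be finitely generated. So one asks first whether $M_\infty$ is finitely dominated, and then whether $M$ fibers or even splits accordingly.

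The known answers concern self-covers that come from tori. Van Limbeek \cite{vl} proved that if all iterates of $f$ are regular, then $f_*$ is induced by an endomorphism of a free abelian quotient of $\pi_1M$. For holomorphic self-covers of K\"ahler manifolds of this kind he split off a torus from a finite cover. Qin, Su and Wang \cite{qsw} and Qin and Su \cite{qs} used commutative algebra to prove finiteness and fibering theorems for abelian fundamental groups, and \cite{qs} shows by examples that non-abelian groups can behave much worse. At the level of groups, Der\'e \cite{dere} proved that a virtually polycyclic group with finite $K$ is virtually nilpotent.

In this paper we treat all virtually polycyclic fundamental groups. We show in Theorem \ref{finite} that $M_\infty$ is always finitely dominated. For nilpotent groups this decomposes $f$ into endomorphisms of nilmanifolds and one homotopy equivalence, see Theorem \ref{tower}, and it makes $M$ fiber over the circle, see Corollary \ref{circle}. If $K$ is finite and $\dim M\geq5$, we get a complete answer up to finite covers in Theorems \ref{split} and \ref{char}: the manifold is the product of a simply connected manifold and a nilmanifold with a positively graded Lie algebra. To our knowledge this splitting is new even for free abelian fundamental groups. It fails when $K$ is infinite, see Example \ref{nonsplit}.

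All proofs rest on the norm argument of \cite{dd}. On the positive part of the grading no eigenvalue of the self-cover is an algebraic unit. On the other hand $f$ is a homotopy equivalence of the universal cover, and an automorphism of a finitely generated abelian group has only units as eigenvalues. We play these two facts against each other, first in the multiplicative group of a field and then in obstruction theory. Two further ideas are borrowed. The study of a module through annihilators in an abelian normal subgroup is standard for polycyclic groups, see \cite{roseblade}. Killing finite obstructions in covers of a nilmanifold follows Davis' appendix to \cite{fks}.

Section \ref{prelim} fixes the terminology and recalls the grading. Sections \ref{groups} and \ref{modules} contain the algebraic results, about groups and about modules respectively. The main theorems are proved in Sections \ref{limit} and \ref{products}, and Section \ref{appl} gives applications and an example.

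\section{Self-covers and gradings}\label{prelim}

In this section we introduce the limit group of a self-cover and collect the facts about polycyclic and nilpotent groups that we need. A general reference for the latter is \cite{segal}. All spaces are connected and have a base point. We compose a self-cover of a manifold with an isotopy if necessary, so that it fixes the base point.

\begin{Def}
A homotopy self-cover of a CW complex $X$ is a based map $f\colon X\to X$ which is injective on $\pi_1(X)$ and bijective on $\pi_j(X)$ for all $j\geq2$. The limit group of an injective morphism $\varphi\colon\Gamma\to\Gamma$ is $K=\bigcap_{k\geq 0}\varphi^k(\Gamma)$. The limit group of $f$ is that of $\varphi=f_*$.
\end{Def}

\noindent We have $\varphi(K)=K$, and $K$ contains every subgroup that is mapped onto itself. It does not change when $\varphi$ is replaced by a power. We write $X_H$ for the cover of $X$ belonging to a subgroup $H$, and we call $X_\infty=X_K$ the limit cover. Closed manifolds have the homotopy type of finite complexes, so results about finite complexes apply to them.

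Let $\Gamma$ be virtually polycyclic. The subgroup $\Gamma^m$ generated by all $m$-th powers has finite index and is mapped into itself by every endomorphism. Every subgroup of finite index contains some $\Gamma^m$. In particular, $\Gamma^m$ is torsion-free with nilpotent commutator subgroup for suitable $m$. Subgroups of $\Gamma$ satisfy the ascending chain condition, so
\begin{equation}\label{acc}
\psi\in\Aut(\Gamma),\quad \psi(H)\subseteq H\quad\Longrightarrow\quad\psi(H)=H
\end{equation}
for every subgroup $H$. The group ring $\Z\Gamma$ is Noetherian, and so is the skew group ring $L\rtimes\Gamma$ for any action of $\Gamma$ on a field $L$, see \cite[Theorem 1.5.12]{mr}.

\smallskip

An $\cF$-group is a finitely generated torsion-free nilpotent group $N$. We denote its rational Mal'cev completion by $N^\Q$ and its rational Lie algebra by $\fn$. An injective morphism $\varphi\colon N\to N$ extends to an automorphism of $\fn$ whose eigenvalues are algebraic integers, and $[N:\varphi(N)]=|\det\varphi|$. The norm of an eigenvalue, taken in the splitting field, is a non-zero integer. It is multiplicative and constant on Galois orbits. As shown in \cite[Sections 3 and 5]{dd}, grouping the generalized eigenspaces by the absolute value of the norm therefore gives a non-negative grading of $\fn$ over $\Q$. We write
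$$\fn=\fn_0\oplus\fn_+,$$
where the subalgebra $\fn_0$ belongs to the eigenvalues which are units and the ideal $\fn_+$ belongs to the other eigenvalues.

We call $\varphi$ \emph{unit-free} if $\fn_0=0$. The grading is then positive, so the nilmanifold with fundamental group $N$ admits an expanding map by \cite[Theorem 4.1]{dd}. The morphism $\varphi$ itself need not be expanding.

\begin{Lem}\label{units}
Let $\varphi$ be an injective endomorphism of an $\cF$-group $N$.
\begin{enumerate}
\item The limit group of $\varphi$ is $N\cap\exp(\fn_0)$. In particular it is trivial if and only if $\varphi$ is unit-free.
\item If $\varphi$ is unit-free and induces a surjective endomorphism of a quotient $Q$ of $N$, then $Q$ is finite.
\item If $\varphi$ is unit-free and $j>0$, then the eigenvalues of $\varphi^*$ on $H^j(N;\Q)$ are algebraic integers and none of them is a unit.
\end{enumerate}
\end{Lem}

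\begin{proof}
A subgroup $H$ with $\varphi(H)\subseteq H$ is mapped onto itself exactly when $\varphi$ has determinant $\pm1$ on its Lie algebra, that is, when this Lie algebra lies in $\fn_0$. This proves the first statement. In the second statement, $\varphi$ has determinant $\pm1$ on $Q^{\mathrm{ab}}\otimes\Q$, which is a quotient of $\fn$. So $Q^{\mathrm{ab}}$ is finite, and hence so is the nilpotent group $Q$. Finally, $H^j(N;\Q)$ is a subquotient of $\bigwedge^j\fn^*$ by \cite{nomizu}, and a product of non-units is not a unit.
\end{proof}

\section{Injective endomorphisms of polycyclic groups}\label{groups}

Our first step is to extend the decomposition $\fn=\fn_0\oplus\fn_+$ to virtually polycyclic groups. The following result refines the theorem of \cite{dere}, which corresponds to the case of a finite limit group.

\begin{Thm}\label{structure}
Let $\varphi$ be an injective endomorphism of a virtually polycyclic group $\Gamma$, with limit group $K$. After replacing $\varphi$ by a power, there are an $\cF$-group $N\leq\Gamma$ and a subgroup $K_0\leq K$ normalizing $N$ such that
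\begin{enumerate}
\item $\varphi(N)\subseteq N$ and $\varphi$ is unit-free on $N$;
\item $\varphi(K_0)=K_0$;
\item $N\cap K_0=1$ and $N\rtimes K_0$ has finite index in $\Gamma$.
\end{enumerate}
\end{Thm}

The group $N$ will be the positive part of a nilpotent normal subgroup, so we first check that this part is normal.

\begin{Lem}\label{normal}
Let $U$ be a normal subgroup of $\Gamma$ which is an $\cF$-group with Lie algebra $\fu$. If $\varphi(U)\subseteq U$, then $\fu_+$ is invariant under $\Ad(\Gamma)$.
\end{Lem}

\begin{proof}
The $\Z$-span $\Lambda$ of $\log U$ is a lattice in $\fu$ which is mapped into itself by $\varphi$ and by $\Ad(\Gamma)$. Apply Lemma \ref{units} to $\Lambda^*=\Hom(\Lambda,\Z)$. It shows that the annihilator of $\fu_+$ is spanned by those $\ell\in\Lambda^*$ which for every $k$ can be written as $\ell_k\circ\varphi^k$ with $\ell_k\in\Lambda^*$. This property passes to $\ell\circ\Ad(\gamma)=\ell_k\circ\Ad(\varphi^k(\gamma))\circ\varphi^k$.
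\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By passing to some $\Gamma^m$ we may assume that $\Gamma$ is torsion-free and that $D=[\Gamma,\Gamma]$ is nilpotent, with Lie algebra $\fd$. Since $D$ acts unipotently on $\fd$, the composition factors of the $\Gamma$-module $\fd\otimes\C$ are characters $\chi_1,\dots,\chi_s$. The automorphism $\varphi$ of $\fd$ intertwines $\Ad$ and $\Ad\circ\varphi$, so precomposition with $\varphi$ permutes these characters. We replace $\varphi$ by a power that fixes all of them.

Let $U=\bigcap_i\ker\chi_i$. This normal subgroup contains $D$ and acts unipotently on $\fd$, so it is an $\cF$-group. By construction $\varphi(\gamma)\gamma^{-1}\in U$ for all $\gamma\in\Gamma$. Let $\Gamma^\Q$ be the extension of $\Gamma/U$ by $U^\Q$ that contains $\Gamma$, and extend $\varphi$ to it. Put $G_0=\exp(\fu_0)$ and $G_+=\exp(\fu_+)$, so that $U^\Q=G_0G_+$. For $u\in G_0$ let $\psi_u=\Ad(u)^{-1}\circ\varphi$. It preserves $\fu_0$ and $\fu_+$. It has the same eigenvalues as $\varphi$ on each of them, because $\Ad(u)$ is trivial on the factors of the lower central series. Consider
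$$H=\{g\in\Gamma^\Q\mid\varphi(g)\in G_0\,g\}.$$
If $\varphi(g)=ug$ with $u\in G_0$, then $\psi_u\circ\Ad(g)=\Ad(g)\circ\varphi$, and so $\Ad(g)\fu_0=\fu_0$. Thus the elements of $H$ normalize $G_0$, which implies that $H$ is a subgroup. We have $\varphi(H)\subseteq H$. Also $H\cap U^\Q=G_0$, since $\varphi$ fixes no non-trivial element of $G_+$.

Let $\gamma\in\Gamma$ and write $\varphi(\gamma)=uv\gamma$ with $u\in G_0$ and $v\in G_+$. As $\psi_u$ does not have the eigenvalue $1$ on $\fu_+$, induction along a central series gives $w\in G_+$ with $\psi_u(w)^{-1}w=v$. Then
$$\varphi(w\gamma)=u\,\psi_u(w)\,v\gamma=uw\gamma,$$
so $w\gamma\in H$. The $\Gamma$-conjugates of $\log w$ lie in a lattice of $\fu$. Hence $U$ has finite index in the group generated by $U$ and the $\Gamma$-conjugates of $w$, and $\Gamma$ has finite index in $\langle\Gamma,w\rangle$. Some positive power of $w\gamma$ therefore lies in $K_0=\Gamma\cap H$. It follows that the image of $K_0$ has finite index in the finitely generated abelian group $\Gamma/U$.

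The morphism $\varphi$ is bijective on $K_0\cap U=U\cap G_0$ by Lemma \ref{units}, and it is the identity on $K_0/(K_0\cap U)$. So $\varphi(K_0)=K_0$ and $K_0\leq K$. The group $N=U\cap G_+$ is normal by Lemma \ref{normal}. It meets $K_0$ trivially, and $N(U\cap G_0)$ has finite index in $U$. Hence $N\rtimes K_0$ has finite index in $\Gamma$.
\end{proof}

\section{Self-similar modules}\label{modules}

In this section we study the modules that occur as homology groups of the universal cover. Let $\varphi$ be an injective endomorphism of a virtually polycyclic group $\Gamma$.

\begin{Def}
A self-similar module is a finitely generated $\Z\Gamma$-module $A$ with an additive bijection $\theta\colon A\to A$ such that $\theta(\gamma a)=\varphi(\gamma)\theta(a)$ for all $\gamma\in\Gamma$ and $a\in A$. A submodule $A'$ is called invariant if $\theta(A')=A'$.
\end{Def}

\noindent The main result of the section is the following. For abelian groups, finiteness results of this kind are the algebraic core of \cite{qs,qsw}.

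\begin{Thm}\label{module}
Every self-similar module is finitely generated over $\Z K$, where $K$ is the limit group of $\varphi$.
\end{Thm}

We may replace $\varphi$ and $\theta$ by powers, and $\Gamma$ by a $\varphi$-invariant subgroup of finite index. By Theorem \ref{structure} we can thus assume for the rest of the section that
$$\Gamma=N\rtimes K,\qquad \varphi(K)=K,\qquad \varphi\text{ is unit-free on the $\cF$-group }N.$$
The proof uses two lemmas. The first one takes the place of the notion of rank, which is not available in the non-commutative setting.

\begin{Lem}\label{fields}
Let $L_0\subseteq L_1\subseteq\cdots$ be fields with union $L_\infty$, and let a virtually polycyclic group $H$ act on $L_\infty$ preserving each $L_i$. If some non-zero $L_\infty\rtimes H$-module $V$ is finitely generated over $L_0\rtimes H$, then $L_i=L_\infty$ for some $i$.
\end{Lem}

\begin{proof}
The ring $L_\infty\rtimes H$ is Noetherian, so $V$ is finitely presented over it. A finite presentation is defined over some $L_j\rtimes H$. Hence $V=L_\infty\otimes_{L_j}V'$ for a non-zero $L_j\rtimes H$-module $V'$. The subspaces $L_i\otimes_{L_j}V'$ with $i\geq j$ form an ascending chain of $L_0\rtimes H$-submodules with union $V$. One of them equals $V$, and then $L_i=L_\infty$.
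\end{proof}

\begin{Lem}\label{orbit}
Let $A\neq0$ be a self-similar module. Let $C\leq\Aut(A)$ be a free abelian group of finite rank which is centralized by $N$ and normalized by $K$. Assume that $\sigma(c)=\theta c\theta^{-1}$ defines a unit-free endomorphism of $C$. Then some non-zero element of $A$ has a finite $C$-orbit.
\end{Lem}

\begin{proof}
Put $R=\Z C$ and extend $\sigma$ to $R$. Then $\theta(ra)=\sigma(r)\theta(a)$, and $R$ is finite over $\sigma(R)$. The group $\Gamma$ acts on $R$ by conjugation, with $N$ acting trivially.

Among the prime ideals $\fp$ of $R$ which are annihilators of non-zero elements of $A$, let $\Omega$ be the set of those for which $R/\fp$ has minimal Krull dimension. For $\fp\in\Omega$ put $A[\fp]=\{a\in A\mid\fp a=0\}$. By minimality $A[\fp]$ is torsion-free over $R/\fp$. The primes in $\Omega$ are pairwise incomparable, so the sum of the $A[\fp]$ is direct. Since $A$ is Noetherian, $K$ has only finitely many orbits in $\Omega$.

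If $\fq\in\Omega$ is the annihilator of $a$, then $\sigma^{-1}\fq$ is the annihilator of $\theta^{-1}a$. It belongs to $\Omega$ because $R/\fq$ is a finite extension of $R/\sigma^{-1}\fq$. Moreover
\begin{equation}\label{equiv}
\theta^{-1}A[\fq]\subseteq A[\sigma^{-1}\fq],\qquad\sigma^{-1}(\varphi(\kappa)\fq)=\kappa\,\sigma^{-1}\fq\quad\text{for }\kappa\in K.
\end{equation}
So $\sigma^{-1}$ induces a self-map of the finite set $\Omega/K$, and there are $\fp\in\Omega$, $j>0$ and $\kappa\in K$ with $\sigma^{-j}\fp=\kappa\fp$. We replace $\theta$ by $\theta^j\kappa$, and $\varphi$ and $\sigma$ accordingly. The $i$-th power of the new $\sigma$ maps $C$ onto the old $\sigma^{ij}(C)$, so the new $\sigma$ is unit-free by Lemma \ref{units}. We now have $\sigma^{-1}\fp=\fp$.

\smallskip

We claim that $W=A[\fp]$ satisfies $\theta(W)=W$. Let $K_\fp$ be the stabilizer of $\fp$ in $K$. By \eqref{equiv} the automorphism $\varphi^{-1}$ of $K$ maps $K_\fp$ into itself, so $\varphi(K_\fp)=K_\fp$ by \eqref{acc}. Hence $\sigma^{-1}$ permutes the orbit $K\fp$. The submodule $A'=\bigoplus_{\fq\in K\fp}A[\fq]$ satisfies $A'\subseteq\theta A'$. Each $\theta^iA'$ is the sum of the annihilators in $A$ of the sets $\sigma^i(\fq)$, so it is preserved by $N$. It is preserved by $K$ since $\varphi(K)=K$. The ascending chain of submodules $\theta^iA'$ stabilizes, and so $\theta A'=A'$. Thus $\theta^{-1}$ is a bijection of $A'$ which maps distinct summands into distinct summands, and the claim follows. Since $A'$ is induced from the module $W$ over $H=N\rtimes K_\fp$, we also see that $W$ is finitely generated over $\Z H$.

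\smallskip

Let $O=R/\fp$, let $L$ be its field of fractions and put $V=L\otimes_OW\neq0$. The map $\sigma$ induces injective endomorphisms of $O$ and $L$. As $O$ is integral over $\sigma(O)$, every element of $L$ can be written with a denominator in $\sigma(O)$. Hence $\theta$ extends to a $\sigma$-semilinear bijection of $V$. Consider the fields
$$L_i=\theta^{-i}L\,\theta^i\subseteq\End(V).$$
They form an ascending chain with $[L_{i+1}:L_i]=[L:\sigma(L)]$. They are normalized by $H$ because $\varphi(H)\subseteq H$. Lemma \ref{fields} now gives $\sigma(L)=L$.

Let $\bar O$ be the integral closure of $O$ in $L$. Then $\sigma(\bar O)$ is integrally closed in $L$ and $\bar O$ is integral over it, so $\sigma$ is an automorphism of $\bar O$. The domain $\bar O$ is finitely generated as a ring, and therefore its group of units is finitely generated \cite[Chapter 2, \S7]{lang}. By \eqref{acc}, $\sigma$ maps the image of $C$ in $\bar O^\times$ onto itself. This image is finite by Lemma \ref{units}. So $C$ acts on $W$ through a finite group.
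\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
We show that every self-similar module $A\neq0$ has a non-zero invariant submodule on which $N$ acts through a finite group. Such a submodule is finitely generated over $\Z K$, and the quotient is again self-similar. The theorem then follows because $A$ is Noetherian.

Among the non-zero invariant submodules choose one for which the image $\bar N$ of $N$ has the smallest Hirsch length, and call it $A$ again. Suppose that $\bar N$ is infinite. Conjugation by $\theta$ is an injective endomorphism $\sigma$ of $\bar N$, induced by $\varphi$. Let $Z$ be the preimage in $\bar N$ of the center of the quotient of $\bar N$ by its torsion subgroup. On this quotient $\sigma$ induces an automorphism of the Lie algebra, so $\sigma(Z)\subseteq Z$. The center of $\bar N$ has finite index in $Z$. For suitable $m$ the group $C=Z^m$ is therefore non-trivial, free abelian and central in $\bar N$. It is normalized by $K$ and $\sigma(C)\subseteq C$. Since $C\otimes\Q$ is a subquotient of $\fn$, the morphism $\sigma$ is unit-free on $C$.

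The elements with a finite $C$-orbit form an invariant submodule, and it is non-zero by Lemma \ref{orbit}. It is finitely generated, so some $C^j$ acts trivially on it. This contradicts the minimality of the Hirsch length.
\end{proof}

\section{Finiteness of the limit cover}\label{limit}

We can now answer the first question of the introduction.

\begin{Thm}\label{finite}
Let $X$ be a finite complex with virtually polycyclic fundamental group $\Gamma$, and let $f$ be a homotopy self-cover of $X$ with limit group $K$. Then $X_H$ is finitely dominated for every subgroup $K\leq H\leq\Gamma$. In particular, $X_\infty$ is finitely dominated.
\end{Thm}

\begin{proof}
The groups $H_j(\tilde X)$ are finitely generated over the Noetherian ring $\Z\Gamma$. The based lift of $f$ to $\tilde X$ is a $\varphi$-equivariant homotopy equivalence, so it makes each $H_j(\tilde X)$ a self-similar module. By Theorem \ref{module} these modules are finitely generated over $\Z H$. Now $X_H$ is finite dimensional, $H$ is finitely presented and $\Z H$ is Noetherian. By \cite[Theorems B and F]{wall65}, such a complex is finitely dominated if the homology groups of its universal cover are finitely generated over $\Z H$.
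\end{proof}

For nilpotent groups the limit group is subnormal, and the theorem breaks up $f$ completely.

\begin{Thm}\label{tower}
Let $f$ be a homotopy self-cover of a finite complex $X$ whose fundamental group is an $\cF$-group. Then there are finitely dominated covers $X=X_0,X_1,\dots,X_s=X_\infty$ and homotopy fibrations
$$X_{i+1}\to X_i\to B_i,$$
where each $B_i$ is a nilmanifold admitting an expanding map. The map $f$ lifts to every $X_i$, and this lift covers a unit-free endomorphism of $B_i$ up to homotopy. The lift to $X_s$ is a homotopy equivalence.
\end{Thm}

\begin{proof}
Let $\fh_0=\fn$ be the Lie algebra of $\Gamma=\pi_1(X)$, and let $\fh_{i+1}$ be the ideal of $\fh_i$ generated by $\fn_0$. A proper subalgebra of a nilpotent Lie algebra lies in a proper ideal, so this sequence reaches $\fn_0$. The groups $\Gamma_i=\Gamma\cap\exp(\fh_i)$ are $\varphi$-invariant and contain $K$, and $\varphi$ is unit-free on the $\cF$-group $\Gamma_i/\Gamma_{i+1}$. Take $X_i=X_{\Gamma_i}$, let $B_i$ be the nilmanifold of $\Gamma_i/\Gamma_{i+1}$ and apply Theorem \ref{finite}.
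\end{proof}

\section{Self-covers with finite limit group}\label{products}

If the limit group is finite, Theorem \ref{finite} gives a fibration over a nilmanifold with a finite simply connected fiber. In this section we show that the fibration and the self-cover both split in a finite cover. We state the result first for complexes and then for manifolds.

\begin{Thm}\label{hsplit}
Let $X$ be a finite complex with virtually polycyclic fundamental group, and let $f$ be a homotopy self-cover with finite limit group. Then $f$ lifts to a self-map $f'$ of a finite cover $X'$ for which there is a homotopy equivalence
$$h\colon X'\to F\times B\qquad\text{with}\qquad h\circ f'\simeq(\vartheta\times\varphi)\circ h.$$
Here $F$ is a simply connected finite complex, $\vartheta$ is a self-homotopy equivalence of $F$, and $\varphi$ is a unit-free endomorphism of a nilmanifold $B$.
\end{Thm}

\begin{Thm}\label{split}
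Let $f$ be a self-cover with finite limit group of a closed topological manifold $M$ of dimension $n\geq5$ with virtually polycyclic fundamental group. Then in Theorem \ref{hsplit} we can take for $F$ a closed simply connected manifold and for $h$ a homeomorphism. If $M$ is smooth and $\dim F\neq3,4$, we can take $F$ smooth and $h$ a diffeomorphism.
\end{Thm}

For the next two lemmas, let $\varphi$ be a unit-free endomorphism of an $\cF$-group $N$ and let $B_m$ be the nilmanifold of $N^m$, with $B=B_1$. We write $\varphi$ also for the induced self-cover of $B_m$. The integers $m$ are ordered by divisibility. Let $T_m$ be the mapping torus of $\varphi\colon B_m\to B_m$. It contains the circle $S$ through the base point and has a retraction $r\colon T_m\to S$. The coverings between the $B_m$ induce maps between the $T_m$ which commute with $r$.

\begin{Lem}\label{colim}
Let $A$ be a finitely generated abelian group.
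\begin{enumerate}
\item For $j>0$ we have $\varinjlim_m H^j(B_m;A)\cong H^j(B;\Q)\otimes A$.
\item If $A$ is made into a local system on $T_m$ by a monodromy along $S$, then $\varinjlim_m H^*(T_m,S;A)=0$.
\item If $E$ is a spectrum with finitely generated homotopy groups, then every element of finite order in the reduced cohomology $\tilde E^0(B)$ vanishes on some $B_m$.
\end{enumerate}
\end{Lem}

\begin{proof}
The group $N$ is good in the sense of \cite[I.2.6]{serre}: every class of positive degree with finite coefficients vanishes on a subgroup of finite index. This proves the first statement for finite $A$. By the Bockstein sequence, it also shows that $\varinjlim H^j(B_m;\Z)$ is a rational vector space for $j>0$. The coverings $B_m\to B$ are isomorphisms on rational cohomology by \cite{nomizu}, so the first statement follows.

Let $\tau\in\Aut(A)$ be the monodromy in the second statement. In the limit, the Wang sequence of $(T_m,S)$ contains the endomorphisms $\varphi^*\otimes1-1\otimes\tau^{\pm1}$ of $H^j(B;\Q)\otimes A$ for $j>0$. The eigenvalues of $\tau$ are units and those of $\varphi^*$ are not, by Lemma \ref{units}. So these endomorphisms are invertible and the limit vanishes.

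Finally, the first statement and the Atiyah--Hirzebruch spectral sequence show that $\varinjlim\tilde E^0(B_m)$ is a rational vector space.
\end{proof}

\begin{Lem}\label{torus}
Let $Y$ be a CW complex such that $\pi_j(Y)$ is finitely generated for $j\geq2$ and every nilpotent subgroup of $\pi_1(Y)$ is finitely generated. For every map $c\colon T_1\to Y$ there is an $m$ such that the composite $c_m\colon T_m\to T_1\to Y$ is homotopic to $c|_S\circ r$.
\end{Lem}

\begin{proof}
Let $Q$ be the image of $N$ in $\pi_1(Y)$ and let $s$ be the class of $c|_S$, oriented so that conjugation by $s$ induces $\varphi$ on $Q$. The ascending union of the groups $s^{-i}Qs^i$ is nilpotent and hence finitely generated. So $sQs^{-1}=Q$, and $Q$ is finite by Lemma \ref{units}. Choose $m$ such that $N^m$ maps trivially to $Q$. Then $c_m$ and $c|_S\circ r$ agree on $S$ and on the fundamental group, so they are homotopic relative to $S$ on the $1$-skeleton.

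The successive obstructions to extending this homotopy lie in $H^j(T_m,S;\pi_j(Y))$ for $2\leq j\leq\dim B+1$. The local systems come from $S$. By Lemma \ref{colim}, each obstruction vanishes after $m$ is replaced by a multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hsplit}]
By Theorem \ref{structure} the group $\Gamma=\pi_1(X)$ is virtually nilpotent. We pass to the cover belonging to an $\cF$-group $N=\Gamma^m$. The limit group of $\varphi$ on $N$ is finite and hence trivial, so $\varphi$ is unit-free. By Theorem \ref{finite} the universal cover is finitely dominated. Being simply connected, it is homotopy equivalent to a finite complex $F$.

Turn the classifying map $X\to B$ into a fibration, with fiber $F$. After a homotopy, $f$ covers $\varphi\colon B\to B$ and is a homotopy equivalence on the fibers. The mapping torus of $f$ is thus equivalent to a fibration over $T_1$ with fiber $F$. It is classified by a map $c\colon T_1\to Y$, where $Y$ is the classifying space of the monoid of self-homotopy equivalences of $F$.

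The groups $\pi_j(Y)$ with $j\geq2$ are homotopy groups of the space of maps $F\to F$, so they are finitely generated. By Sullivan \cite[Theorem 10.3]{sullivan} and Wilkerson \cite{wilkerson}, the group $\pi_1(Y)$ is arithmetic up to finite kernels and finite index. Solvable subgroups of $\GL(k,\Z)$ are polycyclic \cite[Chapter 2]{segal}, so the nilpotent subgroups of $\pi_1(Y)$ are finitely generated. Lemma \ref{torus} therefore applies.

The map $c_m$ classifies the mapping torus of the lift $f'$ of $f$ to $X'=X_{N^m}$. The map $c|_S\circ r$ classifies the mapping torus of $\vartheta\times\varphi$ on $F\times B_m$, where $\vartheta$ is the map induced by $f$ on the fiber. A fiber homotopy equivalence between these fibrations restricts over $B_m$ to the required map $h$. Its pullback to $B_m\times[0,1]$ gives the homotopy.
\end{proof}

\noindent The homotopy just constructed covers the constant homotopy of $\varphi$. So the conclusion persists when $B$ is replaced by any $B_m$, and we will do so freely.

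For manifolds we use topological surgery, as presented in \cite{ks,ranicki}. We also need that for an $\cF$-group $N$ the Whitehead group vanishes and the assembly map
\begin{equation}\label{assembly}
H_*(B;\bL)\to L_*(\Z N)
\end{equation}
is an isomorphism, where $\bL$ is the periodic surgery spectrum of $\Z$. This is due to Farrell and Hsiang, and is contained in \cite{bfl}.

\begin{proof}[Proof of Theorem \ref{split}]
After passing to a finite cover, we have a homotopy equivalence $h\colon M\to F\times B$ as in Theorem \ref{hsplit}. Then $F$ is a Poincar\'e complex of dimension $e=n-\dim B$ by \cite{gottlieb}. As $B$ is parallelizable, the Spivak fibration of $F\times B$ is pulled back from $F$.

The map $h$ defines a topological reduction $\eta$ of this fibration. Let $\eta_0$ be its restriction to $F\times\{*\}$, and represent $\eta_0$ by a degree one normal map $b\colon F_1\to F$. Then $b\times\id_B$ represents the pullback of $\eta_0$. It differs from $\eta$ by a class $\alpha\in[F\times B,G/\Top]$ which vanishes on $F\times\{*\}$. With the Whitney sum structure on $G/\Top$, this means that $\alpha\in\tilde E^0(B)$ for a spectrum $E$ with finitely generated homotopy groups.

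Since $f$ is a local homeomorphism, it preserves the rational Pontryagin classes of $M$. So the Pontryagin classes of $\eta$ are fixed by $(\vartheta\times\varphi)^*$. The eigenvalues of $\vartheta^*$ are units. By Lemma \ref{units}, the map $(\vartheta\times\varphi)^*$ therefore has no eigenvalue $1$ on $H^*(F;\Q)\otimes H^{>0}(B;\Q)$. Hence $\eta$ and the pullback of $\eta_0$ have the same rational Pontryagin classes. The map $G/\Top\to B\Top$ is a rational equivalence, so $\alpha$ has finite order. By Lemma \ref{colim} we may assume that $\alpha=0$, so that $h$ is normally bordant to $b\times\id_B$.

\smallskip

It follows that the surgery obstruction of $b\times\id_B$ vanishes. This obstruction is the image of the obstruction of $b$ under the map $L_e(\Z)\to H_n(B;\bL)$, given by the product with the fundamental class of $B$, followed by \eqref{assembly}. By Poincar\'e duality the first map is the pullback from a point to $B$, so it is injective. Thus $b$ has no surgery obstruction. We can therefore take $b$ to be a homotopy equivalence from a closed manifold. For $e\geq5$ this is the main theorem of surgery, and for $e=4$ it is \cite[Section 11.3]{fq}. For $e\leq3$ the complex $F$ is homotopy equivalent to a point, $S^2$ or $S^3$, and its normal maps are classified by their surgery obstruction.

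So we may assume that $F$ is a closed manifold and that $h$ has trivial normal invariant. The map $H_{n+1}(F\times B;\bL\langle1\rangle)\to L_{n+1}(\Z N)$ in the surgery exact sequence is the composite
$$H_{n+1}(F\times B;\bL\langle1\rangle)\to H_{n+1}(B;\bL\langle1\rangle)\to H_{n+1}(B;\bL)\to L_{n+1}(\Z N).$$
The first arrow is split surjective, the second is surjective because $\dim B\leq n$, and the third is \eqref{assembly}. Hence the structure set of $F\times B$ injects into the normal invariants, and $h$ is homotopic to a homeomorphism.

\smallskip

Now let $M$ be smooth, so that $F\times B$ inherits a smooth structure. Its restriction to the product of $F$ and an open ball in $B$ is concordant to a product structure. For $e\geq5$ this is the product structure theorem \cite[Essay I]{ks}. For $e\leq2$ it holds because $\Top/O$ is $2$-connected. We obtain a smooth structure on $F$. By \cite[Essay IV]{ks}, the given structure on $F\times B$ differs from the product structure by a class in $[F\times B,\Top/O]$ which vanishes on $F\times\{*\}$. The homotopy groups of $\Top/O$ are finite, so this class vanishes on some $F\times B_m$ by Lemma \ref{colim}. Since concordance implies isotopy \cite[Essay I]{ks}, the lift of $h$ is isotopic to a diffeomorphism.
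\end{proof}

Combining this with the results of \cite{dd} gives the characterization announced in the introduction.

\begin{Thm}\label{char}
Let $M$ be a closed manifold of dimension at least $5$ with virtually polycyclic fundamental group. Then the following are equivalent:
\begin{enumerate}
\item a finite cover of $M$ has a self-cover with finite limit group;
\item a finite cover of $M$ is homeomorphic to $F\times B$, where $F$ is closed and simply connected and $B$ is a nilmanifold whose rational Lie algebra has a positive grading;
\item a finite cover of $M$ is homeomorphic to $F\times B$, where $F$ is closed and simply connected and $B$ is a nilmanifold admitting an expanding map.
\end{enumerate}
\end{Thm}

\begin{proof}
The first statement implies the second by Theorem \ref{split}, since a unit-free endomorphism gives a positive grading. The second and third are equivalent by \cite[Theorem 4.1]{dd}, which also provides an expanding endomorphism of $B$. All conjugates of its eigenvalues have absolute value greater than $1$, so it is unit-free. Its product with $\id_F$ is a self-cover with trivial limit group.
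\end{proof}

\section{Applications}\label{appl}

We first derive two consequences for manifolds, and then show that the hypothesis on the limit group in Section \ref{products} cannot be dropped. The first consequence was known for free abelian fundamental groups \cite{qs}.

\begin{Cor}\label{circle}
Let $M$ be a closed manifold of dimension $n\geq6$ with a non-trivial self-cover. If $\pi_1(M)$ is torsion-free nilpotent, then $M$ is a fiber bundle over the circle, smoothly so if $M$ is smooth. If moreover $d=\dim\fn_+$ is at most $n-5$, then $M$ is obtained from a closed manifold $M_d$ with fundamental group $K$ by forming $d$ successive mapping tori, and $M_\infty\cong M_d\times\R^d$. If $\pi_1(M)$ is virtually nilpotent, the same holds for a finite cover of $M$.
\end{Cor}

\begin{proof}
We use the theorem of Farrell \cite{farrell} and Siebenmann \cite{sieb}, see also \cite[Essay III]{ks}. It says that a closed manifold of dimension at least $6$ with vanishing Whitehead group fibers over the circle whenever the corresponding infinite cyclic cover is finitely dominated.

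The self-cover is non-trivial, so $d\geq1$. Choose subalgebras $\fn=\fh_0\supset\dots\supset\fh_d=\fn_0$, each an ideal of codimension one in the previous one, and put $\Gamma_i=\pi_1(M)\cap\exp(\fh_i)$. Suppose that $i<d$ and $M_{\Gamma_i}\cong M_i\times\R^i$ with $M_i$ closed, as is the case for $M_0=M$. The infinite cyclic cover of $M_i$ belonging to $\Gamma_{i+1}$ is finitely dominated by Theorem \ref{finite}. If $n-i\geq6$, then $M_i$ fibers over the circle, and the fiber $M_{i+1}$ satisfies $M_{\Gamma_{i+1}}\cong M_{i+1}\times\R^{i+1}$.

For the last statement, lift the self-cover to the cover belonging to a torsion-free nilpotent subgroup $\pi_1(M)^m$. The lift has the same number of sheets.
\end{proof}

For regular towers no assumption on the fundamental group is needed. We get a topological counterpart of the K\"ahler splitting theorem in \cite{vl}.

\begin{Cor}
Let $f$ be a self-cover of a closed manifold $M$ of dimension at least $5$. If all iterates of $f$ are regular and the limit group is finite, then a finite cover of $M$ is homeomorphic to the product of a closed simply connected manifold and a torus.
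\end{Cor}

\begin{proof}
By \cite{vl}, the group $\pi_1(M)$ maps onto a free abelian group with a kernel on which $f_*$ is bijective. This kernel lies in the limit group and is finite. So $\pi_1(M)$ is virtually abelian, and Theorem \ref{split} applies.
\end{proof}

\begin{Ex}\label{nonsplit}
There is a closed smooth manifold $M$ with $\pi_1(M)=\Z^2$ and a two-sheeted self-cover with limit group $\Z$, such that no finite cover of $M$ is homotopy equivalent to a product with a circle.
\end{Ex}

\begin{proof}
Let $t$ generate the fundamental group of $S^1\vee S^3\vee S^3$, and let $x_1,x_2$ be the classes of the two spheres. Form $Y$ by attaching two $4$-cells along $(t-2)x_1$ and $(t-2)x_2$. Then $\tilde Y$ is a Moore space with $H_3(\tilde Y)=A=\Z[\frac12]^2$, on which $t$ acts by $2$. We have $\pi_4(Y)=A/2A=0$. So every endomorphism of $A$ is realized by a self-map of $Y$ fixing $S^1$, uniquely up to homotopy. Let $g$ and $\vartheta$ be the homotopy equivalences realizing
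$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&0\\0&1\end{pmatrix}.$$
Then $\vartheta g\simeq g^2\vartheta$. The mapping torus $X$ of $g$ is therefore homotopy equivalent to the mapping torus of $g^2$, and hence to a double cover of itself. We have $\pi_1(X)=\Z^2$, and the resulting homotopy self-cover is $\operatorname{diag}(1,2)$ on this group.

Let $P$ be a smooth regular neighborhood of $X$ in a Euclidean space of large dimension. Both $P$ and its double cover are parallelizable thickenings of $X$, since $\Wh(\Z^2)=0$. Thickenings in the stable range are classified by their tangent bundle \cite{wall66}, so the homotopy equivalence is realized by a diffeomorphism from $P$ to its double cover. This restricts to a self-cover of $M=\partial P$.

By general position $\pi_1(M)=\Z^2$ and $H_3(\tilde M)=A$. The group $\Z^2$ acts faithfully on $A$. In a product with a circle, however, the class of the circle acts trivially on the homology of the universal cover.
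\end{proof}

Our arguments use that $\Z\pi_1(M)$ is Noetherian, and they do not decide what happens for other fundamental groups. In particular, we do not know whether Theorem \ref{char} holds for every closed manifold of dimension at least five. By Theorem \ref{split} this is equivalent to asking whether a closed manifold with a self-cover with finite limit group has a virtually nilpotent fundamental group.

\end{document}
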